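\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bn}{\mathbf n}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The commutant of quantized screening operators]
{The commutant of quantized screening operators:\\
correlation functions with arbitrary poles and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all finite sums of vertex operators and their derivatives that
commute with the quantized screening operators of $\fsl(m,n)$ or of a
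simple Lie algebra. The correlation functions are arbitrary rational
functions. We determine the highest terms of such operators and expand
every operator in products of finitely many fundamental ones. For
$\fsl(m,1)$ and for simple Lie algebras the expansion is finite, which
gives a basis of the whole commutant. This covers the W-algebras of
$\fsl(2)$, $\fsl(3)$ and $\fsl(2,1)$ obtained by Ding and Feigin. An
explicit map identifies the commutants for different Dynkin diagrams of
$\fsl(m,n)$. For every simple Lie algebra the fundamental operators
degenerate to the fundamental $q$-characters.
\end{abstract}
\maketitle

\section{Introduction.}

The quantized Virasoro algebra and its screening operators were found in
\cite{SKAO} and extended to $\fsl(N)$ in \cite{FF,AKOS}. In \cite{FR}
Frenkel and Reshetikhin defined the quantized W-algebra of a simple Lie
algebra $\g$ as the commutant of screening operators. They conjectured
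that it contains a field for each fundamental representation of the
quantum affine algebra.

In \cite{DF} Ding and Feigin looked for a sum $l(z)$ of two or three vertex
operators that commutes with one or two screening operators. They assumed
that each correlation function between a summand and a screening current
has at most one pole and one zero. This determines $l(z)$, and it led them
to the quantized W-algebra of $\fsl(2,1)$. They left open the case of
$\fsl(m,n)$ and the case of several poles and zeros.

Kojima \cite{K} treated all Dynkin diagrams of $\fsl(m,n)$, still with one
pole and one zero; see \cite{BFM,FJMV} for an approach through quantum
toroidal algebras. Feigin, Jimbo and Mukhin \cite{FJM1,FJM2} built
commuting operators with several simple poles from tame $qq$-characters.
In \cite{FJM1} they note that these are not classified even for
$\mathfrak{gl}(2,1)$, and they leave poles of higher order aside. Many
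commuting operators arise from the $qq$-characters of gauge theory
\cite{N,KP1,KP2}. Assakaf \cite{A} proved the conjecture of \cite{FR} in
types $B$, $C$ and at some vertices of $D$, $E_6$, $E_7$, $F_4$; types $A$
and $G_2$ were known.

These works produce elements of the commutant. Our aim is to describe all
of it. We take the screening operators as given, with generic parameters.
We put no restriction on the number of summands, nor on the number or the
order of the poles and zeros, and we allow derivatives.

First we take one bosonic screening operator, with parameter $t_i$, and
show that it restricts the highest term of a commuting operator. If this
term is a vertex operator, its correlation function must have the form
\begin{equation}\label{dom}
\prod_a\frac{w-t_ia}{w-a}.
\end{equation}
For one fermion we obtain instead a bound on the number of poles. Next we
construct a fundamental operator for each vertex of the Dynkin diagram, by
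a method that is uniform in the type.

Then we prove the main results. For every simple Lie algebra, and for the
standard diagram of $\fsl(m,n)$, the condition \eqref{dom} at the bosonic
vertices is also sufficient. The same holds for highest terms with
derivatives. Every commuting operator has a unique expansion in Laurent
coefficients of products of the fundamental ones (Theorems \ref{simple}
and \ref{super}). The expansion is finite for simple Lie algebras, for
$\fsl(m,1)$ and for two fermions (Theorems \ref{simple}, \ref{m1} and
\ref{two}). For $m,n\ge2$ we do not prove that it is finite. We also prove
the conjecture of \cite{FR} at every vertex of every type, in the form
where derivatives are allowed and the whole field tends to the
$q$-character (Theorem \ref{limit}). Without derivatives it fails for
$D_4$. Finally we identify the whole commutants for any two Dynkin diagrams
of $\fsl(m,n)$ (Theorem \ref{odd}). For the generating currents such
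comparisons were made in \cite{DF,K,BBF}.

Section 2 fixes the notation. The following sections take up the cases in
the order above, and the last one lists what remains open.

\section{The screening operators and the currents.}

Fix $q$ and $t=q^\beta$ in $\C^*$ such that $q^at^b\ne1$ for all integers
$(a,b)\ne(0,0)$. Put $p=q/t$. Let $I$ be the set of vertices, or colours,
of a Dynkin diagram. Each vertex is a boson or a fermion. We write
$i\sim j$ if $i,j$ are adjacent or if $i=j$ is a boson. To each ordered
pair $i\sim j$ we attach a number $c_{ij}$, and we put $t_i=c_{ii}$.

\emph{Type $\g$.} Let $(a_{ij})$ be the Cartan matrix of a simple Lie
algebra, and $d_i$ the coprime positive integers with $d_ia_{ij}$
symmetric. All vertices are bosons, $t_i=t^{d_i}$, and
$c_{ij}c_{ji}=qt_i^{a_{ij}}$ for adjacent $i,j$.

\emph{Type $\fsl(m,n)$}, where $m,n\ge1$ and $m+n\ge3$. Take a word
$\tau_1\dots\tau_{m+n}$ with $m$ letters $t$ and $n$ letters $p$, and let
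$I=\{1,\dots,m+n-1\}$. The vertex $i$ is a boson with $t_i=\tau_i$ if
$\tau_i=\tau_{i+1}$, and a fermion otherwise. We require
$c_{i-1,i}c_{i,i-1}=q/\tau_i$. The word $t\dots tp\dots p$ is called
standard.

For $i\ne j$ only the product $c_{ij}c_{ji}$ matters, because the arguments
can be rescaled colour by colour. Unless stated otherwise we take
$c_{ij}=c_{ji}$, a monomial in $q^{1/2},t^{1/2}$. Fix a homomorphism
$h:\C^*\to\mathbb R$ with $h(t)=1$ and $h(q)=4$. Then $0<h(c_{ij})<h(q)$.

Write $[P]=1$ if $P$ holds and $[P]=0$ otherwise. For $|q|<1$ the screening
currents are vertex operators with
\[
S_i(x)S_j(w)=x^{\gamma_{ij}}\Bigl(1-\frac wx\Bigr)^{[i=j]}
\left(\frac{(qw/c_{ij}x;q)_\infty}{(c_{ji}w/x;q)_\infty}\right)^{[i\sim j]}
:S_i(x)S_j(w):,
\]
where $q^{\gamma_{ij}}=q^{[i=j]}(c_{ij}c_{ji}/q)^{[i\sim j]}$. The systems
of \cite{DF} are $\fsl(2)$, $\fsl(3)$ and the words $ttp$, $tpt$.

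We describe vertex operators by their correlation functions. Let
\[
\cH=\C\bigl[V_i^{(r)}(a),\ V_i(a)^{-1}\ :\ i\in I,\ a\in\C^*,\ r\ge0\bigr],
\]
where $V_i^{(r)}(a)$ is treated as the $r$-th derivative of $V_i$ at $a$.
Elements of $\cH$ are called \emph{currents}. We write $\C\{Y,\dots\}$ for
the algebra generated by the Taylor coefficients of $Y(x),\dots$ at all
points. A \emph{monomial} is a Laurent monomial in the $V_i(a)$. We grade
$\cH$ by the group of monomials, giving $V_i^{(r)}(a)$ the degree $V_i(a)$.
The total exponent of the $V_i$ is the \emph{charge} of colour $i$. A
current is \emph{neutral} if all its charges are zero.

Let $T^{i,w}$ be the result of the substitution
$V_i(x)\mapsto(w-x)V_i(x)$ in $T$. For a monomial $M$ we have
$M^{i,w}=\Phi_{M,i}(w)M$, and we call $\Phi_{M,i}$ its correlation function
with $S_i$. Put
\[
A_i(x)^{-1}=\frac{V_i(x)}{V_i(qx)}\prod_{j\sim i}
\frac{V_j(qx/c_{ji})}{V_j(c_{ij}x)} .
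\]
The correlation function of $A_i(x)^{-1}$ with $S_j(w)$ is
\[
g_{ij}(x,w)=\Bigl(\frac{w-x}{w-qx}\Bigr)^{[i=j]}
\Bigl(\frac{w-qx/c_{ji}}{w-c_{ij}x}\Bigr)^{[i\sim j]} .
\]
Consider the $\cH$-module generated by the Taylor coefficients of $S_i$,
with the relation
\begin{equation}\label{AS}
S_i(qw)=A_i(w)S_i(w).
\end{equation}
A coset $bq^\Z$ will be called a \emph{line}. The module is free on the
Taylor coefficients at one point of each line. Let $K_i$ be the space of
currents $T$ with
\begin{equation}\label{res}
\sum_{b\in\C^*}\Res_{w=b}\,T^{i,w}S_i(w)\,dw=0,
\end{equation}
and let $K=\bigcap_iK_i$. Put $\sigma_{i,k}(w)=q^kS_i(q^kw)/S_i(w)$. Then
\eqref{res} says that, for every $b$,
\begin{equation}\label{nopole}
\sum_k\sigma_{i,k}(w)\,T^{i,q^kw}\quad\text{has no pole at }w=b,
\end{equation}
where $k$ runs over any sufficiently large interval of $\Z$. It is enough
to check \eqref{res} numerically, with non-vanishing holomorphic germs
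satisfying \eqref{AS} in place of the $V_j$ and $S_i$.

Let us compare this with operators. Assume, as in \cite{K}, that the
Heisenberg algebra of the $S_i$ is non-degenerate, which holds for generic
parameters. A neutral monomial $M$ then defines a vertex operator $M(z)$
whose two products with $S_i(w)$ have the correlation function
$\Phi_{M,i}(w/z)$. Up to scalars, these are all the vertex operators, of
the form considered in \cite{DF}, whose two products with each $S_i$ have a
common rational correlation function. So a neutral current $T$ gives a
finite sum $T(z)$ of such operators with derivatives.

\begin{lemma}
A neutral current $T$ lies in $K_i$ if and only if $T(z)$ commutes with
$\oint S_i(w)dw$ on the vacuum Fock space.
\end{lemma}

\begin{proof}
The commutator is proportional to the normally ordered operator given by
\eqref{res}, and \eqref{AS} holds for operators. A normally ordered
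operator vanishes only if its symbol does. So it suffices to show that the
Taylor coefficients of the $\log V_j$, and those of $\log S_i$ at one point
of each line, are independent linear forms in the creation operators.

Write a relation as $\ell(\log S_i)=\sum_j\ell_j(\log V_j)$, with finitely
supported distributions $\ell,\ell_j$ on $\C^*$. Take $j\sim i$. By
\eqref{AS}, for all $r>0$,
\[
(1-q^r)\ell_j(x^r)=\bigl([i=j](1-q^r)+(q/c_{ji})^r-c_{ij}^r\bigr)\ell(x^r).
\]
Hence the image of $\ell$ on $\C^*/q^\Z$ is invariant under translation by
$c_{ij}c_{ji}$, which has infinite order there. Thus $\ell=0$, and then all
$\ell_j=0$.
\end{proof}

From now on we work in $\cH$. The factor $V_i(x)$ of $A_i(x)^{-1}$ has a
smaller value of $h$ at its argument than all the other factors. So the
Taylor coefficients of the $A_i$ are algebraically independent. The
\emph{weight} of a homogeneous current is its degree modulo all ratios
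$A_i(x)/A_i(y)$, written additively. The weights $\alpha_i$ of the $A_i(x)$
are linearly independent. We put $\mu\le\lambda$ if
$\lambda-\mu\in\sum\Z_{\ge0}\alpha_i$. A \emph{highest term} of $T$ is a
non-zero weight component of maximal weight.

The space $K_i$ is graded by the charges and by the weight modulo
$\alpha_i$. If constants $\kappa_i$ are inserted on the right of
\eqref{AS}, then $K$ changes only by a rescaling of the weight components
by a character. This accounts for the measure $dw/w$ used in \cite{DF}.

Next we write the usual fusion of currents (see \cite{KP1,FJM1}) in a form
that allows derivatives. For a list $X$ of coloured variables $(i,x)$ put
\[
A^{-X}=\prod_{(i,x)\in X}A_i(x)^{-1},\qquad
\langle M,X\rangle=\prod_{(i,x)\in X}\frac{\Phi_{M,i}(x)}{\Phi_{M,i}(qx)} .
\]
We have $\langle A^{-X},X'\rangle=\langle A^{-X'},X\rangle$, because
\begin{equation}\label{AA}
\frac{g_{ij}(x,y)}{g_{ij}(x,qy)}=
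\Bigl(\frac{q(x-y)(y-x)}{(qx-y)(qy-x)}\Bigr)^{[i=j]}
\Bigl(\frac{(qx-c_{ji}y)(qy-c_{ij}x)}{q(x-c_{ji}y)(y-c_{ij}x)}\Bigr)^{[i\sim j]}.
\end{equation}
Call a current \emph{pointed} if it has the form $T=M\mu(A^{-X})$. Here $M$
is a monomial, $\mu$ is a finite linear combination of values and
derivatives at lists $X$, and the empty list has coefficient $1$. Let
$T(z)$ be obtained by $V_i(x)\mapsto V_i(zx)$. For pointed currents
$T_\nu=M_\nu\mu_\nu(A^{-X_\nu})$ define $T_1(z_1)*\dots*T_r(z_r)$ as the
value of $\mu_1\otimes\dots\otimes\mu_r$ on
\[
\prod_\nu M_\nu(z_\nu)A^{-z_\nu X_\nu}
\prod_{\nu\ne\nu'}\langle M_\nu(z_\nu),z_{\nu'}X_{\nu'}\rangle
\prod_{\nu<\nu'}\langle A^{-z_\nu X_\nu},z_{\nu'}X_{\nu'}\rangle .
\]
Its coefficients are rational in the $z_\nu$.

\begin{lemma}\label{fusion}
Let all $T_\nu$ lie in $K_i$. Then their product lies in $K_i$ for generic
$z_\nu$. So does every coefficient of its iterated Laurent expansion in
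$z_1-b_1,\dots,z_r-b_r$, for any $b_\nu\in\C^*$.
\end{lemma}

\begin{proof}
For generic $z$, the poles in $w$ that come from different factors lie on
different lines. Fix $\nu$ and the lists $X_{\nu'}$, $\nu'\ne\nu$, and let
$M$ be the product of the monomials of the other factors. Up to a common
factor, the residues that come from $T_\nu$ are obtained from \eqref{res}
for $T_\nu(z_\nu)$ by the substitution
\[
S_i(w)\mapsto\Phi_{M,i}(w)S_i(w),\qquad
A_j(x)^{-1}\mapsto\frac{\Phi_{M,j}(x)}{\Phi_{M,j}(qx)}A_j(x)^{-1}.
\]
This substitution preserves \eqref{AS}, so these residues cancel. For $z$
near $b$, write \eqref{res} as an integral over fixed small circles and
evaluate it on germs. We get an identity of meromorphic functions of $z$,
and we take its Laurent coefficients.
\end{proof}

Let $d=\prod_\nu M_\nu^{(k_\nu)}(b_\nu)$, with a chosen order of the
factors. Let $T[d]$ be the coefficient of
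$\prod(z_\nu-b_\nu)^{k_\nu}/k_\nu!$ in the expansion above. We call it a
\emph{standard current} built from the $T_\nu$. It is equal to $d$ plus
terms of lower weight.

\section{The commutant of one bosonic screening operator.}

The argument works equally well for two adjacent fermions, so we treat both
cases. Let $\Gamma\subset I$ be one boson $i$, with $i^+=i$, or two
adjacent fermions, exchanged by $i\mapsto i^+$. For $i\in\Gamma$ put
$c_i=c_{ii^+}$ and
\[
Y_i(x)=\frac{V_{i^+}(c_ix)}{V_i(x)},\qquad
G_i(x)=Y_i(x)\bigl(1+\gamma A_i(x)^{-1}\bigr),
\]
where $\gamma=t_i/q$ for a boson and $\gamma=-1$ for fermions. The residues
at $w=x$ and $w=qx$ cancel, so $G_i(x)$ lies in
$K_\Gamma=\bigcap_{j\in\Gamma}K_j$. Let
$R_\Gamma=\C\{V_j^{\pm1}:j\notin\Gamma\}$. Up to a monomial in $R_\Gamma$
we have $A_i(x)=Y_i(x)Y_{i^+}(qx/c_{i^+})$.

The next proof reverses the Dyson--Schwinger argument of \cite{N}. An
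average of $T$ over many screening currents has no poles, and we read off
its leading term.

\begin{prop}\label{boson}
Let $T\in K_\Gamma$ have total charge zero in the colours of $\Gamma$. Let
$d$ be its component of weight $\lambda$, and suppose that $T$ has no other
weight in $\lambda+\sum_{i\in\Gamma}\Z_{\ge0}\alpha_i$. Then
$d\in R_\Gamma\otimes\C\{Y_i:i\in\Gamma\}$.
\end{prop}

\begin{proof}
Fix $i_0\in\Gamma$ and $a\in\C^*$. Put $i_{\nu+1}=i_\nu^+$, $b_0=1$ and
$b_{\nu+1}=c_{i_\nu}b_\nu$. Take $N$ so large that $T$ involves no point of
the line $b_Naq^\Z$. For $w=(w_0,\dots,w_N)$, let $T^w$ be the result of all
the substitutions $V_{i_\nu}(x)\mapsto(w_\nu-x)V_{i_\nu}(x)$. For
$k\in\Z^{N+1}$ write $x_\nu=q^{k_\nu}w_\nu$, and define $\rho_k(w)$ by
\[
\rho_0=1,\qquad \rho_{k+e_\nu}=\rho_k\,qA_{i_\nu}(x_\nu)
\prod_{\nu'\ne\nu}g_{i_\nu i_{\nu'}}(x_\nu,x_{\nu'})^{-1}.
\]
This is consistent, because $g_{ij}(x,y)g_{ji}(y,qx)$ is a constant
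symmetric in $i,j$. For the same reason a pair $\nu<\nu'$ with
$r=k_\nu-k_{\nu'}$ contributes to $\rho_k$ a constant times
\[
\prod_{s=0}^{r-1}g_{i_\nu i_{\nu'}}(q^sw_\nu,w_{\nu'})^{-1}\quad(r\ge0),
\qquad
\prod_{s=r}^{-1}g_{i_\nu i_{\nu'}}(q^sw_\nu,w_{\nu'})\quad(r<0).
\]
Consider the curve $w(u)=(b_0u,\dots,b_Nu)$. On it these functions $g$ are
finite and non-zero, except for a pole when $s=0$ and $\nu'=\nu+1$. Hence
$\rho_k$ is holomorphic near $w(a)$, and it vanishes on the curve unless
$k_0\le\dots\le k_N$.

Let $F(w)=\sum_k\rho_k(w)T^{q^kw}$, where $k_N=0$ and the other $k_\nu$ run
over a large interval. Near $w(a)$ its poles can only lie on the
hyperplanes $w_\nu=b_\nu a$, $\nu<N$. Fix the other indices and generic
values of the other variables. The sum over $k_\nu$ is then a multiple of
the image of \eqref{nopole} under the remaining substitutions, so it has no
pole. Thus $F$ is holomorphic near $w(a)$.

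Now restrict $F$ to the curve. Only terms with all $k_\nu\le0$ remain, and
$\rho_k$ has weight $\sum k_\nu\alpha_{i_\nu}$. So the component of weight
$\lambda$ is $d^{w(u)}$. We conclude that $d^{w(u)}$ has no pole at $u=a$.

Cover the points of colours in $\Gamma$ that occur in $d$ by segments
$(j_0,a_0),\dots,(j_L,a_L)$ of distinct orbits of the map
$(j,x)\mapsto(j^+,c_jx)$. On each segment take as new generators $V_{j_0}$
near $a_0$, and $Y_{j_\nu}$ near $a_\nu$ for $\nu<L$. Apply the conclusion
above with $(i_0,a)=(j_\nu,a_\nu)$ and $N>L$. Let $y$ be the generator
$V_{j_0}$ if $\nu=0$, and $Y_{j_{\nu-1}}$ otherwise, with local coordinate
$\zeta$. The substitution multiplies $y(\zeta)$ by $\epsilon-\zeta$, where
$\epsilon$ is proportional to $u-a$. Apart from this it multiplies all
generators by holomorphic units, which does not change the order of a pole.

Suppose that $d=d_1/y(0)^r$ with $r>0$, where $d_1$ is polynomial in the
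Taylor coefficients of $y$ and not divisible by $y(0)$. Then $d_1$ stays
non-zero under $y(\zeta)\mapsto-\zeta y(\zeta)$, so $d^{w(u)}$ has a pole
of order $r$. This is a contradiction. Hence $d$ is polynomial in all the
new generators. Its total charge is zero, so the $V_{j_0}$ do not occur.
\end{proof}

\begin{cor}\label{rankone}
The part of $K_\Gamma$ of total charge zero in $\Gamma$ is a free
$R_\Gamma$-module. A basis is given by the standard currents $T[d]$ built
from the $G_i$, where $d$ runs over the products of the $Y_i^{(r)}(a)$,
$i\in\Gamma$.
\end{cor}

\begin{proof}
The highest terms are independent. Given $T$, remove a component as in
Proposition \ref{boson} by subtracting standard currents, and repeat. Each
$A_i^{-1}$ lowers the degree in the $Y$ by two, and a polynomial has
non-negative degree. So the process stops.
\end{proof}

\section{The commutant for the case of a fermion.}

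Let $i$ be a fermion and $V=V_i$. For $f\in\cH$, let $\psi^\pm(w)f$ be
$V(w)^{\pm1}$ times the result of the substitution
$V(x)\mapsto(w-x)^{\pm1}V(x)$ in $f$. The Laurent coefficients of
$\psi^\pm(w)$ at the points of $\C^*$ are operators on $\cH$. We call them
polar or regular modes, according as the power of the local coordinate is
negative or not.

A product $\psi^{\varepsilon}(w)\psi^{\varepsilon'}(w')$ is
$(w-w')^{\varepsilon\varepsilon'}$ times an expression that does not depend
on the order of the factors. This gives the relations of the
boson--fermion correspondence: all modes anticommute, except that
$\{\psi^+(w),\psi^-(w')\}=\delta(w-w')$ for expansions at the same point.
The polar modes kill $1$, and $1$ generates $\C\{V^{\pm1}\}$. So this space
is the exterior algebra on the regular modes. The polar modes of $\psi^+$
act as derivatives with respect to the regular modes of $\psi^-$.

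Let $\mathcal F_r\subset\C\{V^{\pm1}\}$ be spanned by the products of any
number of Taylor coefficients of $V$ and at most $r$ Taylor coefficients of
$V^{-1}$. It contains all elements of degree at most $r$ in the regular
modes of $\psi^-$.

\begin{prop}\label{fermion}
Let the weights of $T\in K_i$ lie in
$\{\lambda,\lambda-\alpha_i,\dots,\lambda-r\alpha_i\}$. Then $T$ and its
weight components lie in $\C\{V_j^{\pm1}:j\ne i\}\otimes\mathcal F_r$.
\end{prop}

\begin{proof}
Let $w=(w_0,\dots,w_r)$ and $\Delta(w)=\prod_{\nu<\nu'}(w_\nu-w_{\nu'})$.
Let $T^w$ be the result of $V(x)\mapsto V(x)\prod(w_\nu-x)$. Fix a point
$b\in(\C^*)^{r+1}$. For $k\in\Z^{r+1}$, expand
\[
\Delta(q^kw)\,T^{q^kw}\prod_\nu\sigma_{i,k_\nu}(w_\nu)
\]
at $b$, and let $\Pi_k$ be the part that is polar in every variable. Almost
all $\Pi_k$ vanish.

The substitution $V(x)\mapsto(y-x)V(x)$ multiplies $\sigma_{i,k}(w)$ by
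$(y-q^kw)/(y-w)$. So \eqref{nopole} gives $\sum_{k_\nu}\Pi_k=0$ for each
$\nu$. This means that the Laurent polynomial $\sum\Pi_kz^k$ is divisible by
$\prod_{\nu=0}^r(1-z_\nu)$. In each of its weight components the total
degrees in $z$ differ by at most $r$. Hence it is zero. In particular
$\Pi_0=0$ for every $b$. Thus any product of $r+1$ polar modes of $\psi^+$
kills $T$, and $T$ has degree at most $r$ in the regular modes of $\psi^-$.
The statement for the components follows because $\mathcal F_r$ is graded.
\end{proof}

\section{The fundamental currents.}

In this section the system is of type $\g$, or of type $\fsl(m,n)$ with the
standard word. Fix $k\in I$. Let $M=Y_k(1)=V_k(t_k)/V_k(1)$ if $k$ is a
boson, and $M=V_k(1)^{-1}$ if $k$ is the fermion. We construct a pointed
current in $K$ with highest term $M$.

For $\fsl(m,n)$, explicit currents of this kind are given in \cite{K,FJM2}.
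Our integrand is the one used for $qq$-characters in \cite{N,KP1,KP2}. The
point is to choose the cycles and to prove that the sum is finite. For this
we use a quiver with potential, as is done for $q$-characters in \cite{HL}.

Take the quiver with an arrow $e_{ij}:i\to j$ of degree $c_{ij}$ for each
$i\sim j$, and put $B_i=e_{ii}$. Degrees multiply along paths, and paths are
composed from right to left. For adjacent vertices choose signs
$\varepsilon_{ij}=-\varepsilon_{ji}$, with $\varepsilon_{i,i+1}=1$ for
$\fsl(m,n)$. Define
\[
W=\sum\varepsilon_{ij}B_i^{-a_{ij}}e_{ji}e_{ij}\quad\text{for }\g,\qquad
W=uv+\sum_{i\ne m}\varepsilon_{ij}B_ie_{ji}e_{ij}\quad\text{for }\fsl(m,n).
\]
The sums are over ordered adjacent pairs. The paths $u$ and $v$ are
$m\to m-1\to m$ and $m\to m+1\to m$, or zero if the vertex is missing. The
potential $W$ has degree $q$. Let $J$ be the path algebra modulo the cyclic
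derivatives $\partial_eW$. Let $P_k$ be the $J$-module generated by one
vector at the vertex $k$, with the single relation that $B_k$ kills this
vector if $k$ is a boson.

\begin{lemma}\label{finite}
The module $P_k$ is finite-dimensional.
\end{lemma}

\begin{proof}
For type $\g$ we have $B_i^{-a_{ij}}e_{ji}=e_{ji}B_j^{-a_{ji}}$. So
$\sum_iB_i^{d/d_i}$ is central, where $d=\max d_i$, and it kills $P_k$. The
quotient of $J$ by this element is the generalized preprojective algebra of
the transposed Cartan matrix with symmetrizer $(d/d_i)$. By \cite{GLS},
such an algebra is finite-dimensional for a Cartan matrix of finite type.

For $\fsl(m,n)$ the relations allow us to slide a loop along any arrow. At
the vertex $m$, a loop coming from the left becomes $-v$ and a loop coming
from the right becomes $u$. In particular $uv=vu$. At a vertex $i\ne m$ the
paths $i\to i+1\to i$ and $i\to i-1\to i$ are equal, a missing path being
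zero. So in a path without loops on the vertices $\le m$, all steps to the
left can be moved to the beginning. Such a path vanishes if it has $m$ steps
to the left, and it is a power of $u$ if it begins and ends at $m$. Thus
$u^m=0$, and likewise $v^n=0$.

A path from $k$ that contains a loop and avoids $m$ is zero in $P_k$. A
path through $m$ is, up to sign, a product of $u^rv^s$ and two paths
without loops, each lying on one side of $m$. So finitely many paths span
$P_k$.
\end{proof}

We now keep the $c_{ij}$ fixed, and replace $q$ in $g_{ij}$ and
$\langle\ ,\ \rangle$ by a nearby number $\tq$ outside the group generated
by $q$ and the $c_{ij}$. Let $\varrho_i=\Res_{w=\tq}g_{ii}(1,w)\,dw$. It is
finite and non-zero at $\tq=q$. Put
\[
\omega(X)=\langle M,X\rangle
\prod_{\{(i,x),(j,y)\}\subset X}\frac{g_{ij}(x,y)}{g_{ij}(x,\tq y)}
\prod_{(i,x)\in X}\frac{-dx}{2\pi\sqrt{-1}\,\varrho_ix}.
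\]
Let $\bn=(n_{i,\sigma})$ be a finitely supported family of non-negative
integers, where $\sigma$ runs over the monoid generated by the $c_{ij}$.
Take $n_{i,\sigma}$ variables of colour $i$ on the circle
$x=\sigma(1+\xi)$, $|\xi|=\epsilon2^{h(\sigma)}$, with $\epsilon$ small.
For $f$ holomorphic near the centre of this torus and symmetric in each
group of variables, put
\[
\mu_\bn(f)=\frac1{\prod n_{i,\sigma}!}\oint f(X)\,\omega(X),\qquad
r_{i,\sigma}=[i=k,\ \sigma=1]+\sum_{j\sim i}n_{j,\sigma/c_{ji}} .
\]

\begin{lemma}\label{euler}
The functional $\mu_\bn$ is a finite combination of derivatives at the
centre, with coefficients that are rational in $\tq$ and regular at
$\tq=q$. It is zero unless all $n_{i,\sigma}\le r_{i,\sigma}$. At $\tq=q$
it is zero unless $\bn$ is the graded dimension of a quotient of $P_k$.
\end{lemma}

\begin{proof}
By \eqref{AA}, $\omega$ is a constant times $\prod dx/x$ times the following
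factors. Each ordered pair of distinct variables $(i,x),(j,y)$ gives
\[
\Bigl(\frac{x-y}{\tq x-y}\Bigr)^{[i=j]}
\Bigl(\frac{\tq x-c_{ji}y}{x-c_{ji}y}\Bigr)^{[i\sim j]}.
\]
Each variable of colour $k$ gives $(\tq x-1)/(x-1)$, and also
$(x-t_k)/(\tq x-t_k)$ if $k$ is a boson.

Let $\mathcal N$ be the variety of graded quotients
$E=\bigoplus E_{i,\sigma}$, of dimension $\bn$, of the module of all paths
from $k$. No relations are imposed. In the order of increasing $h(\sigma)$,
we choose $E_{i,\sigma}$ as a quotient of
\[
F_{i,\sigma}=\C^{[i=k,\,\sigma=1]}\oplus\bigoplus_{j\sim i}E_{j,\sigma/c_{ji}},
\]
which has dimension $r_{i,\sigma}$. So $\mathcal N$ is a tower of Grassmann
bundles. For the Grassmann bundle of rank $r$ quotients of a bundle with
Chern roots $\eta_b$, the push-forward of a symmetric function $\varphi$ of
the Chern roots of the quotient is
\[
\frac1{r!}\oint\varphi(\xi)\,
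\frac{\prod_{a\ne a'}(\xi_a-\xi_{a'})}{\prod_{a,b}(\xi_a-\eta_b)}
\prod_a\frac{d\xi_a}{2\pi\sqrt{-1}} .
\]
The contours enclose the $\eta_b$, and the integral is zero if $r$ exceeds
their number. Our circles are nested in exactly this way. Integrating in
the order of decreasing $h$, we get
\[
\mu_\bn(f)=\int_{\mathcal N}f\,U\,\Theta\;e(E_{k,t_k}),
\]
where the $\xi$ are now the Chern roots of the $E_{i,\sigma}$. The Euler
class $e(E_{k,t_k})$ comes from the factors $x-t_k$ and is omitted for the
fermion. The class $\Theta$ collects the factors $\tq x-c_{ji}y$ and
$(\tq x-y)^{-1}$ whose linear form vanishes at the centre when $\tq=q$. The
remaining power series $U$ is regular at $\tq=q$; here we use
$h(q\sigma)>h(t_k)$.

Let $H_{i,\sigma}$ be the kernel of $F_{i,\sigma}\to E_{i,\sigma}$. By the
Whitney formula, up to a non-zero constant,
\[
\Theta=\prod_{i,\sigma}\prod_{\xi,\eta}\Bigl(\frac{\tq}{q}(1+\xi)-(1+\eta)\Bigr),
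\]
where $\xi$ and $\eta$ run over the Chern roots of $E_{i,\sigma}$ and
$H_{i,q\sigma}$. This is a polynomial in $\tq$, which proves the first two
claims.

At $\tq=q$, $\Theta$ is a multiple of the Euler class of
$\bigoplus\Hom(E_{i,\sigma},H_{i,q\sigma})$. Consider the map
\[
\bigoplus\Hom(E_{i,\sigma},F_{i,q\sigma})\longrightarrow
\bigoplus\Hom(E_{i,\sigma},E_{i,q\sigma}),\qquad
(\phi_e)\longmapsto\sum_e[e,\phi_e].
\]
Here an element on the left is viewed as a family of maps $\phi_e$ opposite
to the arrows $e$. The dual of the cokernel consists of the endomorphisms of
the representation $E$ of degree $q^{-1}$. These kill the generator, so they
vanish. Hence the kernel is a vector bundle. It has the same rank and Chern
classes as $\bigoplus\Hom(E_{i,\sigma},H_{i,q\sigma})$.

This kernel has the section $(\partial_eW)$, because
$\sum_e[e,\partial_eW]=0$. The bundle $E_{k,t_k}$ has the section given by
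applying $B_k$ to the generator. The common zeros of the two sections are
the quotients of $P_k$. If there are none, the product of the Euler classes
is zero.
\end{proof}

By the two lemmas, $T_k=M\sum_\bn\mu_\bn(A^{-X})|_{\tq=q}$ is a finite sum.
Its coefficients are rational in $q^{1/2}$ and $t^{1/2}$.

\begin{thm}\label{fund}
The pointed current $T_k$ lies in $K$. Every non-empty list that occurs in
it contains $(k,1)$. For $\fsl(m,n)$, the numbers $n_i$ of variables of
colour $i$ in such a list satisfy $n_m\le[k=m]+n_{m-1}+n_{m+1}$.
\end{thm}

\begin{proof}
The last two claims follow from $n_{i,\sigma}\le r_{i,\sigma}$. To check
\eqref{res}, fix $i$ and a line $L$. Write $X=X'\cup X''$, where $X''$
consists of the variables of colour $i$ centred on $L$. Fix the
multiplicities of $X'$. They determine $r_{i,\sigma}$ for $\sigma\in L$. Let
$\gamma$ be the union of our circles around the finitely many
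$\sigma\in L$ with $r_{i,\sigma}>0$.

Let $\Phi(w;X)$ be the correlation function of $MA^{-X}$ with $S_i(w)$,
formed with $\tq$. Take a holomorphic function $f(X')$ and non-vanishing
germs $s$ at the points of $L$. Put
\[
I_r=\frac1{r!}\oint\omega(X)\,f(X')\prod_{x\in X''}\frac{s(x)}{s(\tq x)}
\ \sum\Res_w\,\Phi(w;X)s(w)\,dw .
\]
Here $X''$ runs over $\gamma^r$, and we sum over the poles near $L$. This
sum of residues is an integral over fixed circles, so it is holomorphic in
$X$ and $\tq$. By Lemma \ref{euler}, it is enough to prove $\sum_rI_r=0$ for
generic $\tq$.

The poles in $w$ that come from $M$ and $X'$ lie inside $\gamma$. Let $J_r$
be their contribution to $I_r$. The other poles are at $w=\tq x$ with
$x\in X''$, and they lie outside $\gamma$. Let $X_1$ be $X$ without $x$. The
residue of $\Phi(w;X)$ at $\tq x$ is $\varrho_ix\,\Phi(\tq x;X_1)$, and
\[
\omega(X)=\omega(X_1)\,\frac{\Phi(x;X_1)}{\Phi(\tq x;X_1)}\,
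\frac{-dx}{2\pi\sqrt{-1}\,\varrho_ix}.
\]
So these $r$ poles together contribute $-J_{r-1}$, with $x$ in the role of
$w$. Thus $I_r=J_r-J_{r-1}$, where $J_{-1}=0$. By Lemma \ref{euler} we have
$J_r=0$ for $r>\sum_{\sigma\in L}r_{i,\sigma}$. Hence $\sum_rI_r=0$.
\end{proof}

\section{The case of several bosonic screening operators.}

Let the system be of type $\g$. Then
\begin{equation}\label{AY}
A_i(x)^{-1}=Y_i(x)^{-1}Y_i(qx/t_i)^{-1}
\prod_{j\ne i}\ \prod_{s=0}^{-a_{ji}-1}Y_j(t_j^sc_{ij}x).
\end{equation}
So the degrees in the $Y_i$ give a weight of $\g$, and the $\alpha_i$ become
the simple roots.

\begin{thm}\label{simple}
The standard currents $T[d]$ built from the $T_i$, where $d$ runs over the
products of the $Y_i^{(r)}(a)$, form a basis of the neutral part of $K$. In
particular, a neutral monomial is a highest term of a current in $K$ if and
only if each of its correlation functions has the form \eqref{dom}.
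\end{thm}

\begin{proof}
These currents lie in $K$ by Theorem \ref{fund} and Lemma \ref{fusion}, and
their highest terms are independent. Let $T\in K$ be neutral. Proposition
\ref{boson}, applied to each colour, shows that a highest term of $T$ lies
in $\C\{Y_i:i\in I\}$. Remove it by subtracting standard currents, and
repeat. Only finitely many dominant weights lie below a given one, so the
process stops.
\end{proof}

Our $q$ and $t$ are the squares of the parameters called $t$ and $q$ in
\cite{FR}. After rescaling arguments and weight components, $S_i$ is the
current $S_i^-$ of that paper. The other current $S_i^+$ satisfies
$S_i^+(w/t_i)=A_i(w)S_i^+(w)$, and its correlation function with $Y_j(a)$ is
$\bigl((w-a/q)/(w-a)\bigr)^{[i=j]}$.

\begin{thm}\label{limit}
Every neutral current in $K$ also commutes with the screening operators of
the $S_i^+$. For $t$ fixed and $q^{1/2}\to1$, the current $T_k$ has a
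limit. After a rescaling of the $Y_i$ and their arguments, this limit is
the $q$-character of the $k$-th fundamental representation of
$U_{t^{-1/2}}(\widehat\g)$.
\end{thm}

The limit is taken after evaluation on holomorphic germs. By the first
claim, Theorem \ref{simple} with $a\in q^{\Z/2}t^{\Z/2}$ gives a basis of
the space of fields $\mathbf W_{q,t}(\g)$ of \cite{FR}.

\begin{proof}
The residues of $G_i(x)$ with $S_i^+(w)$ at $w=x$ and $w=x/t_i$ cancel. The
function
\begin{equation}\label{YA}
\langle Y_i(a),(i,x)\rangle=\frac{(x-t_ia)(qx-a)}{(x-a)(qx-t_ia)}
\end{equation}
is invariant under $(q,t_i)\mapsto(t_i^{-1},q^{-1})$. So the proof of Lemma
\ref{fusion} applies to $S_i^+$ and products of the $G_i$. The first claim
now follows from Corollary \ref{rankone}.

Put $q=e^\hbar$ and expand $T_k=\hbar^{-N}(T^\circ+O(\hbar))$, where
$T^\circ\ne0$ and $N\ge0$. The current $T^\circ$ lies in
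$\C\{Y_i^{\pm1}\}$, with points in $t^{\Z/2}$. From here on $q=1$ in
\eqref{AY}. The lowest order of the commutation with $S_j^+$ gives
$\delta T^\circ=0$. Here $\delta$ is the derivation that commutes with
$d/dx$ and satisfies $\delta Y_i(x)=[i=j]\,xS_j^+(x)Y_j(x)$.

Cover the points of colour $j$ in $T^\circ$ by segments of distinct
$t_j$-orbits. On each segment put $y_s=Y_j(xt_j^{-s})$ for $0\le s\le L$,
and $\theta_s=G_j(xt_j^{-s})=y_s+N_s/y_{s+1}$ for $s<L$. The $N_s$ are
units in the other colours. The Taylor coefficients of
$\theta_0,\dots,\theta_{L-1},y_L$ are birational coordinates. We have
$\delta\theta_s=0$, while the Taylor coefficients of $\delta y_L$ are
linearly independent. So $T^\circ$ is a rational function of the Taylor
coefficients of the $\theta_s$ and of the other colours. Any values of these
are attained with all $y_s$ invertible, by a generic choice of $y_L$. Hence
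the rational function has no poles, and
\[
T^\circ\in K^\circ:=\bigcap_j\C\{G_j,\ Y_i^{\pm1}:i\ne j\}.
\]
A highest term of a non-zero element of $K^\circ$ lies in $\C\{Y_i\}$.

We finish with an argument from \cite{FM}. Place $Y_j(t^b)$ at the point
$-b-d_j/2$ of the real line. By \eqref{AY}, all rightmost variables of
$A_i(t^b)^{-1}$ have negative exponents. The same holds for
$Y_k(1)A_k(1)^{-1}$, and the property is preserved by products. By Theorem
\ref{fund}, every degree that occurs in $T^\circ$, except $Y_k(1)$, has this
property. So the highest term of $T^\circ$ has degree $Y_k(1)$, which forces
$N=0$.

Rescale the $Y_i$ so that the $t_iA_i^{-1}$ become monomials with
coefficient $1$, and replace the argument $x$ of $Y_i$ by $xt_i^{1/2}$. By
\cite{FM}, the fundamental $q$-character lies in $K^\circ$, and its highest
monomial is its only monomial without negative exponents. Its difference
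with $T^\circ$ has no possible highest term, so it is zero.
\end{proof}

Conjecture 1 of \cite{FR} asks for such a field without derivatives. A
derivative is known to occur in a $qq$-character of type $D_4$ \cite{N}. We
can now see that no other choice of the field avoids it.

\begin{prop}
Let $2$ be the central vertex of $D_4$. Every current in $K$ that is equal
to $Y_2(1)$ plus terms of lower weight contains derivatives.
\end{prop}

\begin{proof}
The only dominant weight below that of $Y_2$ is zero. So by Theorem
\ref{simple} the current is $T_2$ plus a constant. Apply Corollary
\ref{rankone} to the colours $2,1,3,4$ in turn. This shows that the
component of $T_2$ with one $A_i^{-1}$ of each colour is $Y_2(p)^2$ times a
unit in the other colours. By the same corollary, its class modulo
$\alpha_2$ is this unit times $G_2(z_1)*G_2(z_2)|_{z_1=z_2=p}$, plus a term
without the colour $2$. The simple pole of \eqref{YA} at $x=a$ produces the
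derivative of $A_2^{-1}$ in this product. It involves derivatives of $Y_2$,
so it cannot cancel.
\end{proof}

\section{The case where one of the screening operators is a fermion.}

Let the system be $\fsl(m,n)$ with the standard word. Let $K^0$ be the part
of $K$ of charge zero in every bosonic colour. It contains the neutral part
of $K$. Put
\[
\mathcal D=\C\{Y_i:i\ne m\}\otimes\C\{V_m^{\pm1}\}.
\]
In the first factor take the basis of products of the $Y_i^{(r)}(a)$. In
the second, choose successively bases of
$\mathcal F_0\subset\mathcal F_1\subset\dots$ among the products that span
these spaces. This gives a basis $\mathcal B$ of $\mathcal D$. The monomial
$V_m(1)$ lies in $K$, because its correlation functions have no poles. So we
have standard currents $T[d]\in K^0$, $d\in\mathcal B$, built from $V_m$
and the $T_i$.

\begin{thm}\label{super}
The highest terms of the currents in $K^0$ are exactly the non-zero weight
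vectors of $\mathcal D$. In particular, a neutral monomial is a highest term
of a current in $K$ if and only if its correlation function with each boson
has the form \eqref{dom}. There is no condition at the fermion.

Every $T\in K^0$ has a unique expansion $\sum_{d\in\mathcal B}c_dT[d]$ in
which the weight of each $d$ is at most some weight of $T$, and finitely
many $d$ have any given weight.
\end{thm}

\begin{proof}
A highest term lies in $\mathcal D$ by Proposition \ref{boson}. Conversely,
a weight vector $\sum c_dd$ is the highest term of $\sum c_dT[d]$. The
expansion is obtained by removing all highest terms and repeating. It is
unique because $\mathcal B$ is linearly independent.
\end{proof}

Here $A_m^{-1}$ itself lies in $\mathcal D$, so the argument of Theorem
\ref{simple} does not show that the process stops. For $n=1$, Proposition
\ref{fermion} supplies what is missing.

\begin{thm}\label{m1}
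For $\fsl(m,1)$ the currents $T[d]$, $d\in\mathcal B$, form a basis of $K^0$.
\end{thm}

\begin{proof}
Let $C$ be the monoid generated by $\alpha_1,\dots,\alpha_{m-2}$,
$\alpha_{m-1}+\alpha_m$ and $-\alpha_m$. Suppose that $d$ has weight
$\lambda$ and at most $r$ factors coming from $V_m^{-1}$. By the inequality
in Theorem \ref{fund}, all weights of $T[d]$ lie in $\lambda-r\alpha_m-C$.

Let $T\in K^0$, and let $\Omega$ be the union of the sets $\mu-C$ over the
weights $\mu$ of $T$. Define an additive function on weights by
$\phi(V_m)=0$ and $\phi(Y_i)=\sum_{s\le i}(m-s)$. It is defined on $\Omega$
by Theorem \ref{super}. It is positive on the generators of $C$ and
non-negative on the weights of $\mathcal D$. So $\Omega$ contains only
finitely many weights of $\mathcal D$.

Order the classes of weights modulo $\alpha_m$ by means of the other
$\alpha_i$, and take a maximal class that occurs in $T$. The part of $T$ in
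this class lies in $K_m$. Let its weights range from $\lambda$ down to
$\lambda-r\alpha_m$. By Propositions \ref{boson} and \ref{fermion}, its
component of weight $\lambda$ lies in $\C\{Y_i\}\otimes\mathcal F_r$.
Subtract the corresponding standard currents.

All weights remain in $\Omega$. In the chosen class, only the weights
$\lambda-\alpha_m,\dots,\lambda-r\alpha_m$ can remain, and the other classes
that change are lower. After at most $r+1$ such steps the class disappears.
Every maximal class contains a weight of $\mathcal D$ that lies in $\Omega$.
Treating these finitely many classes in decreasing order, we reach zero.
\end{proof}

For $\fsl(2,1)$, take $c_{21}=1$ and $c_{12}=p$. The modules $P_1$ and $P_2$
have three and four quotients, and
\begin{align*}
T_1(x)&=Y_1(x)\Bigl(1+p^{-1}A_1(x)^{-1}
+\frac{1-t}{q(1-p)}A_1(x)^{-1}A_2(px)^{-1}\Bigr),\\
T_2(x)&=V_2(x)^{-1}\Bigl(1-A_2(x)^{-1}
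-p^{-1}A_2(x)^{-1}A_1(x)^{-1}\bigl(1-A_2(px)^{-1}\bigr)\Bigr).
\end{align*}
Up to normalization, $T_1$ is the operator $l(z)$ of \cite{DF}. The product
$V_2(a)*T_2(x)$ multiplies each $A_2(y)^{-1}$ by $(y-a)/(qy-a)$. Its residue
at $a=qx$ is therefore a non-zero multiple of $T_1(x)$. The same is true
inside a longer product, up to a scalar rational function, because
$V_2(qx)V_2(x)^{-1}A_2(x)^{-1}=Y_1(x)$. This gives the following.

\begin{cor}\label{gen}
For $\fsl(2,1)$, the space $K^0$ is spanned by the Taylor coefficients of
the products of the currents $V_2$ and $T_2$, with denominators cleared.
\end{cor}

These proofs are unchanged if the two vertices belong to a larger diagram
and the currents of the other colours serve as coefficients.

\section{The case of two or more fermions.}

Corollary \ref{rankone} already settles the remaining system of \cite{DF}.

\begin{thm}\label{two}
For the word $tpt$, the part of $K$ of total charge zero has as a basis the
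standard currents built from $G_1$ and $G_2$, indexed by the products of the
$Y_i^{(r)}(a)$. Those with equally many factors of each colour form a basis
of the neutral part.
\end{thm}

Any two words for $\fsl(m,n)$ are connected by exchanges of neighbouring
letters. Let $(\tau_k,\tau_{k+1})=(t,p)$, and let $\tau'$ be the word with
these letters exchanged. We mark its objects by primes. Choose
$c_{k,k\pm1}=c'_{k\pm1,k}=1$, and the same numbers for both words on all
other edges. Identify $V_j'$ with $V_j$ for $j\ne k$, and put
$R=\C\{V_j^{\pm1}:j\ne k\}$. With $V_0=V_{m+n}=1$, let
\[
M_+(x)=V_{k-1}(x)V_{k+1}(x),\qquad M_-(x)=V_{k-1}(tx)V_{k+1}(px).
\]
Using the operators of Section 4 for the colour $k$, define
\begin{align*}
\chi(x)&=M_+(x)\psi^-(x)-M_-(x)\psi^-(qx),\\
\chi'(a)&=M_+(a)\psi'^-(a)-q^{-1}M_-(a/q)\psi'^-(a/q).
\end{align*}
Then
\[
\{\psi^+(a),\chi(x)\}=M_+(x)\delta(a-x)-M_-(x)\delta(a-qx)
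=\{\chi'(a),\psi'^+(x)\}.
\]
Let $\mathcal L\subset\cH$ be the $R$-module generated from $1$ by the modes
of $\psi^+$ and $\chi$. Define $\mathcal L'\subset\cH'$ in the same way from
$\chi'$ and $\psi'^+$. In both modules the polar modes kill $1$. The ordered
products of distinct regular modes give $R$-bases, since their leading parts
in the exterior algebra are independent. So there is an $R$-linear
isomorphism $\mathsf r:\mathcal L\to\mathcal L'$ that fixes $1$ and carries
$\psi^+$ to $\chi'$ and $\chi$ to $\psi'^+$. It preserves neutrality. The
idea of relating the realizations by a mutation at a fermion is found in
\cite{BBF}.

\begin{thm}\label{odd}
For suitable constants $\kappa'_i$ in \eqref{AS}, the neutral parts of $K$
and $K'$ lie in $\mathcal L$ and $\mathcal L'$, and $\mathsf r$ maps the
first onto the second.
\end{thm}

\begin{proof}
Take $\kappa_k'=q^{-1}$, so that $\chi'(a)1\in K_k'$. Suppose that $j\ne k$
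is not adjacent to $k$, and take $\kappa_j'=1$. An element of $\mathcal L$
lies in $K_j$ exactly when its coefficients in $R$ do. The same is true for
$\mathcal L'$.

It remains to show, for each neighbour $j$ of $k$, that $\mathsf r$
identifies the neutral parts of $K_j\cap K_k$ and $K_j'\cap K_k'$. The
vertex $j$ is a boson for exactly one of the two words. The construction is
symmetric under reversing the diagram and exchanging $t$ with $p$. It is
also symmetric in the two words, up to rescaling arguments, charges and
weight components. So we may assume that $j=k-1$ is a boson for $\tau$.

Let $L(x)$ be the factor of $A_j(x)^{-1}$ of colour $j-1$. Put
$U_0(x)=V_j(x)^{-1}$ and $U_1(x)=L(x)V_j(qx)^{-1}$. Let $Z$ be the current
$T_2$ of Section 7 for the vertices $j,k$. For generic points, let $E$ be
the product of the currents $V_{k+1}(x_\nu)Z(x_\nu)$ and $V_k(a_s)$. Let
$E'$ be the product of the currents $G_j'(x_\nu)$ and
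$V_{k+1}(pa_s/q)G_k'(a_s/q)$. Group the terms by their variables of colour
$j$. Commutation with the fermion $k$ determines each group up to a scalar.
Hence
\begin{align*}
E&=\sum_{\epsilon_\nu\in\{0,1\}}c_\epsilon
\prod_\nu U_{\epsilon_\nu}(x_\nu)\chi(p^{\epsilon_\nu}x_\nu)
\prod_s\psi^+(a_s)\cdot1,\\
E'&=\sum_{\epsilon_\nu\in\{0,1\}}c'_\epsilon
\prod_\nu U_{\epsilon_\nu}(x_\nu)\psi'^+(p^{\epsilon_\nu}x_\nu)
\prod_s\chi'(a_s)\cdot1,
\end{align*}
with rational functions $c_\epsilon$ and $c'_\epsilon$.

Change one $\epsilon_\nu$ from $0$ to $1$, and put $x=x_\nu$. Let $f$ and
$f'$ be the monomials given by the other factors, when we choose the term
with $M_+$ in each $\chi$ and $\chi'$. By the definitions of the product and
of $\psi^\pm$, the coefficients $c_\epsilon$ and $c'_\epsilon$ are
multiplied by
\[
C\,\frac{\Phi_{f,j}(x)\,\Phi_{f,k}(px)}{\Phi_{f,j}(qx)\,\Phi_{f,k}(qx)}
\qquad\text{and}\qquad
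C'\,\frac{\Phi_{f',j}(x)\,\Phi_{f',k}(x)}{\Phi_{f',j}(qx)\,\Phi_{f',k}(px)},
\]
with non-zero constants $C,C'$. The factors $U$ contribute equally to the
two ratios. A factor $\chi(b)$ and its image both contribute
$(x-b)/(px-b)$. A factor $\psi^+(a)$ and its image both contribute
$(px-a)/(qx-a)$. Finally $C'$ is proportional to $1/\kappa_j'$, so we can
choose $\kappa'_j$ with $C=C'$.

Thus $\mathsf r(E)$ is a scalar rational multiple of $E'$. After clearing
denominators, the Taylor coefficients on the two sides are the same
combinations of products of modes, so they also correspond under
$\mathsf r$. By Corollary \ref{gen} they span, over the other colours, the
part of $K_j\cap K_k$ of charge zero in $j$. By Corollary \ref{rankone}
their images span the part of $K'_j\cap K_k'$ of total charge zero in $j,k$.
These spaces contain the neutral parts, which proves the theorem.
\end{proof}

So Theorem \ref{super} describes the neutral commutant for every Dynkin
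diagram of $\fsl(m,n)$, and Theorem \ref{m1} gives a basis of it for every
Dynkin diagram of $\fsl(m,1)$.

\section{Discussions.}

The main question left open concerns $m,n\ge2$. There we know all highest
terms, and a current is determined by its expansion. We do not know whether
every current is a finite combination of Laurent coefficients of products
of $V_m$ and the $T_i$. In the proof of Theorem \ref{m1}, the functional
$\phi$ is the step that uses $n=1$.

We have assumed throughout that $q$ and $t$ are multiplicatively
independent. If they are not, the lines used in Section 3 need not be
distinct, and the argument does not apply. Theorem \ref{limit} concerns the
limit of the whole current. It makes no claim about the limit of an
individual coefficient when several terms merge. Finally, we have started
from known screening operators. It would be interesting to know which other
systems admit a non-trivial finite commuting current once several poles are
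allowed. Section 5 suggests looking among quivers with a potential of degree
$q$ for which a module $P_k$ is finite-dimensional.

\begin{thebibliography}{FJMV}

\bibitem[A]{A} H. Assakaf, \emph{Fundamental fields in the deformed
$W$-algebras}, arXiv:2604.09471.

\bibitem[AKOS]{AKOS} H. Awata, H. Kubo, S. Odake, J. Shiraishi,
\emph{Quantum $W_N$ algebras and Macdonald polynomials}, Comm. Math. Phys.
179 (1996).

\bibitem[BBF]{BBF} M. Bershtein, J.-E. Bourgine, E. Fursman, \emph{Deformed
W-algebras and chiralized cluster seeds: subregular W-algebras and Inverse
Quantum Hamiltonian Reduction}, arXiv:2606.30032.

\bibitem[BFM]{BFM} M. Bershtein, B. Feigin, G. Merzon, \emph{Plane
partitions with a ``pit'': generating functions and representation theory},
arXiv:1512.08779.

\bibitem[DF]{DF} J. Ding, B. Feigin, \emph{Quantized W-algebra of
$\fsl(2,1)$: a construction from the quantization of screening operators},
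arXiv:math/9801084.

\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Quantum W-algebras and
elliptic algebras}, Comm. Math. Phys. 178 (1996).

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo, E. Mukhin, \emph{Combinatorics of
vertex operators and deformed $W$-algebra of type $D(2,1;\alpha)$},
arXiv:2103.15247.

\bibitem[FJM2]{FJM2} B. Feigin, M. Jimbo, E. Mukhin, \emph{Extensions of
deformed $W$-algebras via $qq$-characters}, arXiv:2212.01649.

\bibitem[FJMV]{FJMV} B. Feigin, M. Jimbo, E. Mukhin, I. Vilkoviskiy,
\emph{Deformations of $\mathcal W$ algebras via quantum toroidal algebras},
arXiv:2003.04234.

\bibitem[FM]{FM} E. Frenkel, E. Mukhin, \emph{Combinatorics of
$q$-characters of finite-dimensional representations of quantum affine
algebras}, Comm. Math. Phys. 216 (2001).

\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, \emph{Deformations of
$\mathcal W$-algebras associated to simple Lie algebras}, Comm. Math. Phys.
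197 (1998), arXiv:q-alg/9708006.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Quivers with
relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math.
209 (2017), 61--158.

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, \emph{A cluster algebra approach
to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. 18
(2016).

\bibitem[K]{K} T. Kojima, \emph{Quadratic relations of the deformed
$W$-superalgebra $\mathcal W_{q,t}(A(M,N))$}, arXiv:2101.01110.

\bibitem[KP1]{KP1} T. Kimura, V. Pestun, \emph{Quiver W-algebras},
arXiv:1512.08533.

\bibitem[KP2]{KP2} T. Kimura, V. Pestun, \emph{Fractional quiver
W-algebras}, Lett. Math. Phys. 108 (2018).

\bibitem[N]{N} N. Nekrasov, \emph{BPS/CFT correspondence: non-perturbative
Dyson--Schwinger equations and $qq$-characters}, JHEP 03 (2016) 181.

\bibitem[SKAO]{SKAO} J. Shiraishi, H. Kubo, H. Awata, S. Odake, \emph{A
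quantum deformation of the Virasoro algebra and the Macdonald symmetric
functions}, Lett. Math. Phys. 38 (1996).

\end{thebibliography}
\end{document}
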